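# A Characterization of Adaptation in Multi-Source Transfer Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

An estimator that combines a target sample with many sources cannot, in general, match an oracle who knows the bias of every source. Some kinds of prior knowledge, such as a ranking of the sources, make it possible. We determine which kinds do. For arbitrary sample sizes and any set $\mathcal H$ of bias configurations that is closed under thresholding, we define the *shared width* $\Gamma$. It measures the smallest Gaussian width of a family of pooling weights that contains, for every two configurations, a weight suitable for both. We prove that the intrinsic cost of adaptation in dimension $d$ lies between $\sqrt\Gamma/d$ and $\Gamma$, up to logarithmic factors, and that both powers of $\Gamma$ occur. In fixed dimension, adaptation is therefore possible if and only if $\Gamma$ is polylogarithmic. The condition is the same for Gaussian, sub-Gaussian and dependent sub-Gaussian errors.

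For Gaussian errors in growing dimension, we show that the only further obstruction is a second Gaussian width. We apply these results to obtain explicit phase transitions, including one for hierarchically organized sources.

## 1 Introduction

Multi-source transfer learning supplements a target sample with data from $m$ related sources. The value of a source depends on the distance between its parameter $\theta_k^\star$ and the target parameter $\theta_0^\star\in\mathbb R^d$. An oracle who is given bounds $\|\theta_k^\star-\theta_0^\star\|\le h_k$ pools the sources with small bounds and discards the rest. A practitioner knows only that the bias configuration $h=(h_1,\dots,h_m)$ lies in some set $\mathcal H$.

Chakraborty and Maity (2026) measure the resulting loss by the *intrinsic cost of adaptation*: the best achievable worst-case ratio of an estimator's risk to the oracle rate. They regard adaptation as possible when this cost is polylogarithmic. They show that it can fail for $\mathcal H=[0,1]^m$ with only two sources. They then recover it in particular situations, among them ordered biases and a specially constructed two-source set. Each situation has its own estimator and proof, and the general question remains open.

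> **Goal:** Find a condition on $\mathcal H$ that is necessary and sufficient for adaptation, for any number of sources and any sample sizes.

The condition we find involves only weighted averages of the local estimators. At each accuracy level, every two configurations must share a weighting whose bias is small under both. In addition, the Gaussian noise of all these shared weightings must be small simultaneously. The shared width $\Gamma$ records how far this is from being true.

Sufficiency follows from a pairwise comparison of weighted averages. The main contribution is necessity. An arbitrary estimator may exploit correlations, higher moments or the exact noise law, and this can reduce the cost by a polynomial factor. We show that in fixed dimension it can never reduce it below $\sqrt\Gamma$, up to a logarithm. The proof assumes no symmetry of $\mathcal H$ and no bound on its size.

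| Configuration set | Setting | Condition for adaptation |
|---|---|---|
| General (Theorem 1) | $d=\tilde O(1)$ | iff $\Gamma=\tilde O(1)$ |
| General (Theorem 3) | any $d$, Gaussian | necessary: $\Lambda_d=\tilde O(1)$ and $\Gamma=\tilde O(d^2)$; sufficient: $\Lambda_d=\tilde O(1)$ and $\Gamma=\tilde O(d)$ |
| Few sublevel sets (Corollary 4) | any $d$, Gaussian | iff $\varrho=\tilde O(d)$ |
| Hierarchical (Corollary 5) | any $d$, Gaussian | iff $\min_i\prod_{j\le i}b_j^2/l_j=\tilde O(d)$ |

*Table 1: Summary of results, all under Assumption 1. The notation $\tilde O$ hides powers of the logarithm of the total sample size.*

Section 2 sets up the problem. Section 3 states the characterization, Section 4 evaluates it on examples, and Section 5 lists what remains open. Complete proofs are in the appendices.

### 1.1 Related Work

**Limits of multi-source adaptation.** Li, Cai and Li (2022), Tian and Feng (2023), and Blanchard, Fermanian and Marienwald (2024) give procedures for an unknown set of informative sources. Hanneke and Kpotufe (2022) and Hanneke and Xu (2026) prove impossibility results in classification. Armstrong, Kline and Sun (2025) study a risk ratio of the same type for combining biased and unbiased estimators. When only the number of biased sources is bounded, one obtains the mean-shift model, whose scalar minimax rate was found by Kotekal and Gao (2024). None of these works characterizes general configuration sets.

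**Linear functionals over unions of convex sets.** For $d=1$, our parameter space is a union of convex sets, one for each $h$. Cai and Low (2004, 2005) describe estimation and adaptation over such unions by a between-class modulus of continuity. Juditsky and Nemirovski (2020) combine pairwise affine estimators and lose a factor logarithmic in the number of sets. This is the closest general theory. Here that factor can be of order $m$, and pairwise moduli do not decide whether adaptation is possible (Section 4.2). Our estimator for Theorem 1 follows their pairwise principle, the auxiliary estimators of Goldenshluger and Lepski (2008), and the method of Lepski (1990).

**Tools.** The lower bound uses the second-moment method (Ingster and Suslina, 2003), which Abdalla, Paouris and Vershynin (2026) apply to general alternatives against a simple null. Both of our hypotheses are composite. We localize the prior by a maximality argument modeled on the construction of spread families by Alweiss, Lovett, Wu and Zhang (2021). We then bound a gradient complexity, in the sense of Eldan (2018), by a PAC-Bayesian inequality (Catoni, 2007). The conclusion resembles the equivalence of oblivious and adaptive adversaries proved by Blanc and Valiant (2024), but their polynomial loss in sample size would be too large here. In high dimension we use list decoding followed by selection, as in Charikar, Steinhardt and Valiant (2017). Our decoder was suggested by prediction with specialists (Freund, Schapire, Singer and Warmuth, 1997).

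## 2 Problem Formulation

Throughout, $\|\cdot\|$ is the Euclidean norm, and $c,C$ are positive universal constants.

### 2.1 The domain-specific estimators

Domain $k\in\{0,\dots,m\}$ has sample size $n_k\ge1$ and reports $\widetilde\theta_k=\theta_k^\star+\varepsilon_k\in\mathbb R^d$. The errors are independent and satisfy

$$
\mathbb E\exp\langle v,\varepsilon_k\rangle\le\exp(\sigma_k^2\|v\|^2/2)\quad(v\in\mathbb R^d),\qquad \sigma_k^2=\tau^2/n_k, \tag{1}
$$

where $\tau$ is known. Up to a constant in $\tau$, this is the model of Chakraborty and Maity, with the centering used in their bias-variance calculations made explicit. We speak of *Gaussian errors* when $\varepsilon_k\sim N(0,\sigma_k^2I_d)$. Write

$$
N_S=\sum_{k\in S}n_k,\qquad N=\sum_{k=0}^m n_k,\qquad L=\log(eN).
$$

### 2.2 The oracle rate and the intrinsic cost

For $h\in[0,1]^m$, put $h_0=0$ and $h_S=\max_{k\in S}h_k$. Let $\mathcal P(h)$ be the set of laws satisfying (1) and $\|\theta_k^\star-\theta_0^\star\|\le h_k$ for all $k$. Following Chakraborty and Maity, the oracle rate and the intrinsic cost of a nonempty set $\mathcal H\subset[0,1]^m$ are

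$$
\mathfrak R_d(h)=\min_{S\ni0}\Big\{\frac{d\tau^2}{N_S}+h_S^2\Big\},\qquad
\mathfrak C_d^\star=\inf_{\widehat\theta}\ \sup_{h\in\mathcal H}\ \sup_{P\in\mathcal P(h)}\frac{\mathbb E_P\|\widehat\theta-\theta_0^\star\|^2}{\mathfrak R_d(h)}.
$$

Let $\mathfrak C_d^{\mathrm G}\le\mathfrak C_d^\star$ be the same quantity for Gaussian errors. Estimators may be randomized; by Jensen's inequality this changes nothing. Along a sequence of problems, *adaptation is possible* if the cost is $\tilde O(1)$, that is, at most a fixed power of $L$.

### 2.3 The configuration sets

We ask only that small biases be allowed to vanish.

**Assumption 1 (Closure under thresholding).** For every $h\in\mathcal H$ and $t\ge0$ there is $g\in\mathcal H$ such that $g_k=0$ whenever $h_k\le t$, and $h_k\le g_k+t$ for all $k$.

In particular, $0\in\mathcal H$. The assumption holds whenever $\mathcal H$ is closed under soft or hard thresholding. It covers the full cube, ordered or partially ordered biases, and every set of binary vectors containing $0$. It also covers the model in which a set $S$ from an arbitrary known family has an unknown common bias bound, once $0$ is included. Proposition 6(c) shows that it cannot be dropped from Theorem 1.

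## 3 Adaptation to an arbitrary configuration set

### 3.1 The shared width

Let $\mathcal W$ be the simplex of probability vectors $w=(w_0,\dots,w_m)$, and put $\widehat\theta_w=\sum_kw_k\widetilde\theta_k$. Under configuration $h$, its bias is at most $\langle w,h\rangle$. With $Z\sim N(0,I_{m+1})$, the Gaussian width of $W\subset\mathcal W$ is

$$
\omega(W)=\mathbb E\sup_{w\in W}\Big|\sum_kw_k\sigma_kZ_k\Big|,\qquad\omega(\varnothing)=0.
$$

**Definition (Shared width).** $\Gamma=\Gamma(\mathcal H)$ is the infimum of the numbers $\gamma\ge1$ with the following property. For every $r>0$ there is a set $W\subset\mathcal W$ such that

1. $\omega(W)\le\sqrt\gamma\,r$;
2. for all $h,h'\in\mathcal H$ with $\mathfrak R_1(h)\vee\mathfrak R_1(h')\le r^2$, some $w\in W$ has $\langle w,h+h'\rangle\le\sqrt\gamma\,r$.

The shared width does not depend on $d$. Putting all weight on the target shows that $\Gamma\le N/n_0$.

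### 3.2 A necessary and sufficient condition

**Theorem 1.** For all $m,d,n_0,\dots,n_m,\tau$, and every $\mathcal H$ satisfying Assumption 1,

$$
\frac cd\sqrt{\frac{\Gamma}{L}}\ \le\ \mathfrak C_d^{\mathrm G}\ \le\ \mathfrak C_d^\star\ \le\ C\,\Gamma\Big(1+\frac Ld\Big).
$$

The upper bound still holds if independence is replaced by the joint condition

$$
\mathbb E\exp\Big(\sum_k\langle v_k,\varepsilon_k\rangle\Big)\le\exp\Big(\sum_k\sigma_k^2\|v_k\|^2/2\Big)\quad\text{for all }v_0,\dots,v_m. \tag{2}
$$

**Corollary 2.** Along any sequence of problems satisfying Assumption 1, the following are equivalent.

1. $\Gamma=\tilde O(1)$.
2. Adaptation is possible for Gaussian errors in some dimension $d=\tilde O(1)$.
3. Adaptation is possible uniformly over all dimensions and all errors satisfying (2).

**Proof sketch.** For the upper bound, call a point plausible for $h$ if it is close to every shared average that has small bias under $h$. Any two plausible points are close to a common average, and hence to each other. This gives a confidence set at each scale, and we intersect these sets.

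For the lower bound, suppose a good estimator exists but shared weights do not.

*Step 1: Duality.* The absence of shared weights yields a random pair of parameter vectors with different targets, whose difference is strongly sub-Gaussian.

*Step 2: Localization.* The pair can be written in terms of a nonnegative vector $V$. We partition the probability space into cells on which further conditioning barely increases the norm of the mean of $V$.

*Step 3: Imitation.* On each cell, nonnegativity controls every moment of the overlap between two copies of $V$. Each hypothesis can therefore imitate a single Gaussian law, centered in a ball of bounded radius.

*Step 4: Gradients.* On that ball, the gradients of the power function of any test have small Gaussian width. No test can then separate centers whose differences are strongly sub-Gaussian, a contradiction.

The full proof is in Appendices A.1 and A.2.

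### 3.3 Growing dimension

The oracle rate grows with $d$, so adaptation can become easier in high dimension. Two quantities describe this effect. For the first, let

$$
\omega_d(W)=\omega(W)+\sqrt d\,\operatorname{rad}(W),\qquad \operatorname{rad}(W)^2=\sup_{w\in W}\sum_kw_k^2\sigma_k^2.
$$

The *individual width* $\Lambda_d$ is the infimum of the $\lambda\ge1$ with the following property. For every $r>0$ there is $U\subset\mathcal W$ with $\omega_d(U)\le\sqrt\lambda\,r$ such that each $h\in\mathcal H$ with $\mathfrak R_d(h)\le r^2$ has some $w\in U$ with $\langle w,h\rangle\le\sqrt\lambda\,r$. No pairs are involved.

The second quantity, $\mathfrak D_d$, is the cost of estimating one coordinate at the $d$-dimensional oracle rate. It is defined like $\mathfrak C_1^{\mathrm G}$, with $\mathfrak R_d(h)$ in the denominator.

**Theorem 3.** Under Assumption 1, for every $d$,

$$
c\big\{(\Lambda_d/L)^{1/3}+\mathfrak D_d\big\}\le\mathfrak C_d^{\mathrm G}\le C\big\{L^2\Lambda_d+L\,\mathfrak D_d\big\},
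$$

and

$$
\frac cd\sqrt{\frac\Gamma L}\le\mathfrak D_d\le C\Big(1+\frac{\Gamma L}{d}\Big).
$$

Thus Gaussian adaptation is possible exactly when $\Lambda_d$ and $\mathfrak D_d$ are both $\tilde O(1)$. The two widths decide the question outside the range $\sqrt\Gamma\lesssim d\lesssim\Gamma$. Section 4.3 shows that the transition can occur at either end of that range.

## 4 Adaptable configurations in specific settings

### 4.1 Structures with few sublevel sets

Let $\mathcal A$ be the family of sets $\{k:h_k\le t\}$ with $h\in\mathcal H$ and $t\ge0$. Define

$$
\varrho=\sup_{h,h'\in\mathcal H}\frac{\mathfrak R_1(h\vee h')}{\mathfrak R_1(h)\vee\mathfrak R_1(h')},
$$

where $h\vee h'$ is the coordinatewise maximum.

**Corollary 4.** Under Assumption 1, $\Gamma\le C\varrho\log(2|\mathcal A|)$ and

$$
c\,(1+\varrho/d)\le\mathfrak C_d^{\mathrm G}\le CL^2\log(2|\mathcal A|)\,(1+\varrho/d).
$$

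If $\mathcal A$ has bounded VC dimension, then $\log|\mathcal A|=O(L)$ and pairs of configurations decide adaptation. One example is biases that increase with the distance from an unknown location in the plane. Another is ordered biases, for which $\varrho\le2$.

### 4.2 Hierarchically organized sources

Suppose the sources are the leaves of a tree of depth $p$, such as wards within hospitals within regions. Each node at level $i-1$ has $l_i$ children. A *pattern* marks the root and exactly $b_i$ children of every marked node at level $i-1$, where $1\le b_i\le l_i/4$. Only marked leaves may be biased. So $\mathcal H$ consists of $0$ and, for each pattern, the indicator vector of its marked leaves.

**Corollary 5.** Suppose $\sigma_0=\dots=\sigma_m=\sigma\le1$, and let $u=\min_{1\le i\le p}\prod_{j\le i}b_j^2/l_j$. Then

$$
cu\le\Gamma\le C(1+uL),\qquad cu/d\le\Lambda_d\le C(1+uL/d).
$$

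Hence Gaussian adaptation is possible if and only if $u=\tilde O(d)$. For $d=\tilde O(1)$, the same holds under (1).

Any two configurations here share at least half of the sources, so $\varrho=O(1)$. The pairwise modulus does not detect this transition.

### 4.3 Sharpness

**Proposition 6.**

(a) Let $m=2$, $n_1=n_2=n\ge n_0$, $\sigma_0\le1$ and $\mathcal H=[0,1]^2$. Then $\mathfrak C_1^{\mathrm G}\asymp\mathfrak C_1^\star\asymp\Gamma\asymp n/n_0$. Gaussian adaptation is possible if and only if $\Gamma=\tilde O(d)$.

(b) Let all $\sigma_k=\sigma\le1$, and arrange $m=4l$ sources in two groups of $l$ pairs. Let $\mathcal H$ contain $0$ and every vector that vanishes on one group and equals $(0,\sigma)$ or $(\sigma,0)$ on each pair of the other. Then $\Gamma\asymp m$ and $\mathfrak C_1^\star\le C\sqrt m$. Gaussian adaptation is possible if and only if $\Gamma=\tilde O(d^2)$.

(c) There are sets violating Assumption 1 for which $\mathfrak C_1^{\mathrm G}\le C$ and $\Gamma\ge c\sqrt m$.

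In (a), the order of $\mathfrak C_1^\star$ is due to Chakraborty and Maity.

## 5 Discussion

In fixed dimension, prior knowledge about the biases permits adaptation exactly when it supplies shared pooling weights of small Gaussian width. Independence and knowledge of the noise law cannot make a non-adaptable structure adaptable. In growing dimension, the individual width is the only further obstruction for Gaussian errors.

The results have three limitations. First, they determine the cost only between two powers of $\Gamma$. Proposition 6 shows that no bound in terms of $\Gamma$ alone can do better, so the range $\sqrt\Gamma\lesssim d\lesssim\Gamma$ requires a finer analysis of the scalar problem. Second, the upper bound on $\mathfrak C_d^{\mathrm G}$ in Theorem 3 uses Gaussianity and is not constructive. Third, we make no claim of computational efficiency.

## Appendix A. Supplementary material for Section 3

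Put $r_j=2^j\tau\sqrt{d/N}$, and let $J$ be the least $j\ge0$ with $r_j\ge\sqrt d\,\sigma_0$. Then $J+1\le2N$ and $r_J^2\le4Nr_0^2$. The *level* $j(h)$ is the least $j\ge0$ with $\mathfrak R_d(h)\le r_j^2$. Since $r_0^2\le\mathfrak R_d(h)\le d\sigma_0^2$, we have $j(h)\le J$ and $r_{j(h)}^2\le4\mathfrak R_d(h)$.

A scalar problem can be embedded in the first coordinate by simulating noise in the others. Also, $\mathfrak R_d\le d\,\mathfrak R_1$, and the Gaussian minimax risk at $h=0$ is $d\tau^2/N$. Therefore

$$
\mathfrak C_1^{\mathrm G}/d\le\mathfrak D_d\le\mathfrak C_d^{\mathrm G},\qquad \mathfrak C_d^{\mathrm G}\ge1. \tag{3}
$$

### A.1 Proof of the upper bound in Theorem 1

We treat data of dimension $d'\in\{1,d\}$ satisfying (2), and construct an estimator with

$$
\mathbb E\|\widehat\theta-\theta_0^\star\|^2\le C\{1+\Gamma(d'+L)/d\}\,\mathfrak R_d(h)\quad\text{for all }h\in\mathcal H. \tag{4}
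$$

The case $d'=d$ is the claim. The case $d'=1$ is the upper bound on $\mathfrak D_d$ in Theorem 3.

**Step 1: The estimator.** Let $\gamma=2\Gamma$, $t_j=\sqrt{\gamma/d}\,r_j$ and $\mathcal H_j=\{h\in\mathcal H:\mathfrak R_1(h)\le r_j^2/d\}$. Choose $W_j$ with $\omega(W_j)\le t_j$ such that any $h,h'\in\mathcal H_j$ have some $w\in W_j$ with $\langle w,h+h'\rangle\le t_j$. Since $\gamma>\Gamma$ and $\mathcal H$ is bounded, we may pass to a finite subset of $W_j$. For $j=J$ we take only the target weight $(1,0,\dots,0)$.

For a large constant $C_0$, set $R_j=r_j+C_0t_j\sqrt{d'+L}$ and

$$
\mathcal B_j=\bigcup_{g\in\mathcal H_j}\ \bigcap_{w\in W_j:\ \langle w,g\rangle\le t_j}\{\theta:\|\theta-\widehat\theta_w\|\le R_j\}.
$$

Any two points of $\mathcal B_j$ are within $R_j$ of a common $\widehat\theta_w$, so $\mathcal B_j$ has diameter at most $2R_j$. The set $\mathcal B_J$ is a ball around $\widetilde\theta_0$. Let $\widehat\theta$ be a measurably chosen point of $\bigcap_{i=j}^J\mathcal B_i$, for the smallest $j$ that makes this intersection nonempty.

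**Step 2: The noise.** We use Talagrand's comparison theorem (Talagrand, 2014, Chapter 2; Vershynin, 2018, Section 8.6). Suppose $\mathbb Ee^{\langle t,\xi\rangle}\le e^{\|t\|^2/2}$ for all $t$, the set $T$ is bounded, and $G$ is standard Gaussian. Then, with probability at least $1-2e^{-x^2}$,

$$
\sup_{t\in T}|\langle t,\xi\rangle|\le C\Big(\mathbb E\sup_{t\in T}|\langle t,G\rangle|+x\sup_{t\in T}\|t\|\Big).
$$

Apply this to $\xi=(\varepsilon_k/\sigma_k)_k$ and $T=\{(w_k\sigma_kv)_k:w\in W_j,\ \|v\|=1\}$. The radius of $T$ is $\operatorname{rad}(W_j)\le\sqrt{\pi/2}\,\omega(W_j)$. Bounding the $d'$ coordinates separately and using the Gaussian Poincaré inequality, the expectation is at most

$$
\sqrt{d'}\{\omega(W_j)^2+\operatorname{rad}(W_j)^2\}^{1/2}\le2\sqrt{d'}\,t_j.
$$

Take $x=2\sqrt L$ and a union bound over $j$. Outside an event of probability at most $N^{-3}$,

$$
\Big\|\sum_kw_k\varepsilon_k\Big\|\le Ct_j\sqrt{d'+L}\quad\text{for all }j\le J,\ w\in W_j. \tag{5}
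$$

**Step 3: The risk.** Let $S$ attain $\mathfrak R_d(h)$, and apply Assumption 1 with $t=h_S$ to obtain $g$. Fix $j\ge j(h)$. Then $\mathfrak R_1(g)\le\tau^2/N_S\le r_j^2/d$, so $g\in\mathcal H_j$. If $\langle w,g\rangle\le t_j$, then $\langle w,h\rangle\le t_j+h_S\le t_j+r_j$.

On the event (5), it follows that $\theta_0^\star\in\mathcal B_j$ for all $j\ge j(h)$. Hence $\widehat\theta\in\mathcal B_{j(h)}$ and $\|\widehat\theta-\theta_0^\star\|\le2R_{j(h)}$. Off this event the error is at most $R_J+\|\varepsilon_0\|$. By Cauchy–Schwarz, this contributes at most $CR_J^2N^{-3/2}\le CR_0^2$ to the risk. This proves (4). ∎

### A.2 Proof of the lower bound in Theorem 1

We first state the main tool. Let $a=(1/\sigma_k)_{k=0}^m$. Products, absolute values, positive parts and inequalities between vectors are coordinatewise. The standardized scalar Gaussian data $(a_k\widetilde\theta_k)_k$ have a law of the form $N(\mu,I)$. For a set $\mathcal E$ of ordered pairs $(h,h')$ and $\delta>0$, define

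$$
\mathcal M=\bigcup_{(h,h')\in\mathcal E}\{\mu:|\mu|\le ah\},\qquad
\mathcal M'=\bigcup_{(h,h')\in\mathcal E}\{\mu:|\mu-\delta a|\le ah'\}.
$$

These are the hypotheses $\theta_0^\star=0$ and $\theta_0^\star=\delta$. Say that a set *$\epsilon$-imitates* $\bar\mu$ if some finite mixture $P$ of laws $N(\mu,I)$, with $\mu$ in the set, satisfies $1+\chi^2(P\,\|\,N(\bar\mu,I))\le e^\epsilon$.

**Proposition 7.** Let $Q\ge d\ge1$, $\delta\ge\tau\sqrt{d/N}$ and $0<16\eta^2\le\beta\le1/(6L)$, with $\eta>0$. Let $\mathcal E$ be a finite set of pairs $(h,h')$ with $\|a(\delta-h)_+\|^2\le Q$. At least one of the following holds.

**(a)** There is $W\subset\mathcal W$ with $\omega_d(W)\le C\delta/\eta$ such that every pair in $\mathcal E$ has some $w\in W$ with $\langle w,h+h'\rangle\le\delta$.

**(b)** There are finitely many functions $\pi_A\ge0$ of $Z$, with $\sum_A\pi_A\le e^{d-1}$, $q_A=\mathbb E\pi_A>0$ and $1/N\le\sum_Aq_A\le1$. There are also points $\bar\mu_A\in\operatorname{conv}\mathcal M$ and $\bar\mu_A'\in\operatorname{conv}\mathcal M'$, within distance $\sqrt{21Q}$ of $\delta a$, such that

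- (b1) $q_A|\langle v,\bar\mu_A'-\bar\mu_A\rangle|\le\eta\,\mathbb E[\pi_A|\langle v,Z\rangle|]$ for all $v$;
- (b2) $\log(1/q_A)\le22Q/\beta$;
- (b3) $\mathcal M$ $\epsilon$-imitates $\bar\mu_A$ and $\mathcal M'$ $\epsilon$-imitates $\bar\mu_A'$, with $\epsilon=63\beta LQ$.

The proof is in A.4. We now deduce the lower bound. By (3), it suffices to show that a scalar estimator $\widehat\theta$ of Gaussian cost $K\ge1$ forces $\Gamma\le CK^2L$. Put $D=10\sqrt K$.

**Step 1: Regular configurations.** We carry out this step for general $d$, since it is reused in A.3. Call $h$ *regular* if

$$
\|a(Dr_{j(h)}-h)_+\|^2\le Q:=4D^2d.
$$

Suppose $h$ has level $j$ and is not regular. Then $S=\{k:h_k\le Dr_j\}$ has $N_S>4d\tau^2/r_j^2$. Assumption 1 gives $g\in\mathcal H$ with $h\le g+Dr_j$ and $\mathfrak R_d(g)\le d\tau^2/N_S<r_j^2/4$. So $j\ge1$, and $g$ has level at most $j-1$. Iterating, every $h\in\mathcal H$ has a regular $h^\circ\in\mathcal H$ with

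$$
j(h^\circ)\le j(h),\qquad h\le h^\circ+2Dr_{j(h)}. \tag{6}
$$

**Step 2: One level.** Now let $d=1$, fix $j$, and put $\delta=Dr_j$. Consider the pairs $(h,h')\in\mathcal H^2$ with $h$ regular of level $j$ and $j(h')\le j$. Let $\mathcal E$ be a finite $\delta/2$-net of these pairs in the supremum norm, chosen among them.

Let $F(\mu)$ be the probability that $\widehat\theta>\delta/2$ when the standardized data have law $N(\mu,I)$. By Markov's inequality, $F\le0.04$ on $\mathcal M$ and $F\ge0.96$ on $\mathcal M'$.

Apply Proposition 7 with $\beta=1/(2000LQ)$ and $\eta=\sqrt\beta/4$, and suppose (b) holds. Total variation is at most $\sqrt{\chi^2}/2$, which is below $0.1$ in (b3). Hence $F(\bar\mu_A')-F(\bar\mu_A)\ge1/2$ for every $A$.

Let $\mathcal D$ be the ball of radius $\sqrt{21Q}$ around $\delta a$. The mean value theorem and (b1) give

$$
q_A/2\le\eta\,\mathbb E\Big[\pi_A\sup_{\mu\in\mathcal D}|\langle\nabla F(\mu),Z\rangle|\Big].
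$$

Sum over $A$ and apply Lemma 9 with $\pi=\sum_A\pi_A\le1$. We obtain

$$
1/2\le\eta\sqrt{2(21Q+\log2N)}\le\eta\sqrt{44QL}<0.04,
$$

a contradiction. So (a) holds. It gives a set $U_j$ with $\omega(U_j)\le CD^2\sqrt L\,r_j$ such that every pair under consideration has some $w\in U_j$ with $\langle w,h+h'\rangle\le2Dr_j$. If there are no such pairs, take $U_j=\varnothing$.

**Step 3: All levels.** For $r<r_0$ there is nothing to check. For $r\ge r_0$, let $i$ be least with $r_i\ge r$, and put $W=\bigcup_{j\le i}U_j$. Then

$$
\omega(W)\le\sum_{j\le i}\omega(U_j)\le CD^2\sqrt L\,r.
$$

Let $h,h'$ have oracle rates at most $r^2$. Order the regular configurations from (6) so that the first has the larger level. Step 2 and (6) give $w\in W$ with $\langle w,h+h'\rangle\le6Dr_i\le12Dr$. Thus $\Gamma\le CD^4L\le CK^2L$. ∎

### A.3 Proof of Theorem 3

The bounds on $\mathfrak D_d$, and the inequality $\mathfrak D_d\le\mathfrak C_d^{\mathrm G}$, follow from (3), (4) and Theorem 1. Two claims remain.

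#### A.3.1 Necessity of the individual width

Let $\widehat\theta$ have Gaussian cost $K\ge1$ in dimension $d$. Put $D=10\sqrt K$, $Q=4D^2d$ and $\delta=Dr_j$. Let $\mathcal E$ consist of the pairs $(h,0)$, where $h$ runs over a finite $\delta$-net, in the supremum norm, of the regular configurations of level $j$. Then $\mathcal M'=\{\delta a\}$.

We turn $\widehat\theta$ into a test on scalar data $X_k\sim N(\theta_k,\sigma_k^2)$. Draw $v$ uniformly from the unit sphere of $\mathbb R^d$. Apply $\widehat\theta$ to the vectors $(X_k-\delta)v+\zeta_k$, where the $\zeta_k\sim N(0,\sigma_k^2(I-vv^\top))$ are independent. Let $F$ be the probability that $\|\widehat\theta+\delta v\|\le\delta/2$, as a function of the standardized mean.

On $\mathcal M$ the target parameter is $-\delta v$, so $F\ge0.96$. At $\delta a$ the input is pure noise, independent of $v$. The event then confines $v$ to a spherical cap of half-angle $\pi/6$. Such a cap has measure at most $\frac12\sin^{d-1}(\pi/6)$, so $F(\delta a)\le2^{-d}$.

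Apply Proposition 7 with $\beta=d/(2000LQ)$ and $\eta^2=\beta d/(2000Q)$. Suppose (b) holds, and fix any $A$. We have $\bar\mu_A'=\delta a$. By (b1), (b2) and inequality (7) below,

$$
\|\bar\mu_A-\delta a\|^2\le2\eta^2(d+22Q/\beta)\le46\eta^2Q/\beta=0.023\,d.
$$

Moreover, $\epsilon\le0.032\,d$ in (b3). Two applications of Cauchy–Schwarz give

$$
0.96\le e^{\epsilon/2}F(\bar\mu_A)^{1/2}\le e^{\epsilon/2+\|\bar\mu_A-\delta a\|^2/4}F(\delta a)^{1/4}\le e^{0.022d}\,2^{-d/4}<0.9,
$$

a contradiction. So (a) gives a set $U_j$ with $\omega_d(U_j)\le CD^3\sqrt L\,r_j$ and bias at most $2Dr_j$ for every regular $h$ of level $j$. Taking unions over levels and using (6), as in A.2, yields $\Lambda_d\le CK^3L$.

#### A.3.2 The upper bound

Let $M=\lceil C_1L\rceil$ for a large constant $C_1$. By Gaussian randomization, the data can be split into $3M$ independent copies with all variances multiplied by $3M$. Dividing by $\sqrt{3M}$ restores the variances and only decreases the biases. It therefore suffices to attain risk $C(L\Lambda_d+\mathfrak D_d)\mathfrak R_d(h)$ from $3M$ independent copies of the original data. Scaling back costs a factor $3M$.

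**Step 1: A list.** For each $j\le J$, choose a finite set $U_j$ as in the definition of $\Lambda_d$, with $r=r_j$ and $\lambda=2\Lambda_d$. Apply Lemma 10 with $b=\sqrt\lambda\,r_j$ to each of $M$ disjoint pairs of copies. Let $\mathcal L$ collect all outputs for all $j$, so that $|\mathcal L|\le2N^2M$. With probability at least $1-2^{-M}$, it contains a point $z^\star$ with

$$
\|z^\star-\theta_0^\star\|^2\le CL\Lambda_d\,\mathfrak R_d(h).
$$

**Step 2: Selection.** Take a scalar estimator whose risk is at most $2\mathfrak D_d\mathfrak R_d(h)$ for every $h\in\mathcal H$. For each unit vector $v$ along a difference of two points of $\mathcal L$, apply it to the projections on $v$ of the $M$ unused copies. Let $T_v$ be the median of the results.

By the Markov and Hoeffding inequalities, with conditional probability at least $1-|\mathcal L|^2e^{-M/8}$,

$$
|T_v-\langle v,\theta_0^\star\rangle|\le\Delta:=\sqrt{8\mathfrak D_d\mathfrak R_d(h)}\quad\text{for all these }v.
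$$

Let $\widehat z$ minimize $\max_v|\langle v,z\rangle-T_v|$ over $z\in\mathcal L$. Taking $v$ along $\widehat z-z^\star$ gives $\|\widehat z-z^\star\|\le2\|z^\star-\theta_0^\star\|+2\Delta$.

**Step 3: Failure events.** Project $\widehat z$ onto the ball of radius $C\sigma_0\sqrt{d+L}$ around the target estimator of one copy. For large constants, this ball contains $\theta_0^\star$, and Steps 1 and 2 succeed, with probability at least $1-N^{-4}$. The projection then does not increase the error. By Cauchy–Schwarz, the complementary event contributes at most $C\sigma_0^2(d+L)N^{-2}\le Cr_0^2$ to the risk. ∎

### A.4 Proof of Proposition 7

Let $0\le\pi\le e^{d-1}$ be a function of $Z$ with $q=\mathbb E\pi\in(0,1]$, and let $\|v\|=1$. Jensen's inequality gives

$$
\exp\big(t\,\mathbb E[\pi|\langle v,Z\rangle|]/q\big)\le2e^{d-1+t^2/2}/q.
$$

Optimizing over $t>0$, and using $q\log(1/q)\le1-q$, we get

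$$
\mathbb E[\pi|\langle v,Z\rangle|]\le q\sqrt{2\{d+\log(1/q)\}}\le\sqrt{2dq}. \tag{7}
$$

Put $\kappa=2/\eta\ge18$. For $i=(h,h')\in\mathcal E$, let

$$
b_i=a(\delta-h-h'),\qquad T_i=\{x:b_i\le x\le(b_i)_+\}.
$$

Every $x\in T_i$ has $x_0=\delta a_0\ge\sqrt{d/N}$. Consider two subsets of $(\mathbb R^{m+1})^{\mathcal E}$:

$$
\begin{aligned}
\mathcal Z&=\Big\{(\mathbb E[Z\pi_i])_i:\ \pi_i=\pi_i(Z)\ge0,\ \sum_i\pi_i\le e^{d-1},\ \sum_i\mathbb E\pi_i\le1\Big\},\\
\mathcal T&=\Big\{(\lambda_ix_i)_i:\ x_i\in T_i,\ \lambda_i\ge0,\ \sum_i\lambda_i=\kappa\Big\}.
\end{aligned}
$$

Both are convex and compact, the first by weak-* compactness. We show that (a) holds if they are disjoint, and that (b) holds otherwise.

**Step 1: Disjoint sets give weights.** Strict separation yields vectors $u_i$ with

$$
\sup_{z\in\mathcal Z}\sum_i\langle u_i,z_i\rangle<\kappa\min_i\min_{x\in T_i}\langle u_i,x\rangle.
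$$

The left side is nonnegative, so we can scale the double minimum to $1$. Assigning $\pi$ to a maximizing index then shows that

$$
\mathbb E\big[\pi\max_i\langle u_i,Z\rangle_+\big]\le\kappa\quad\text{whenever }0\le\pi\le e^{d-1},\ \mathbb E\pi\le1.
$$

The choice $\pi=1$ gives $\mathbb E\max_i\langle u_i,Z\rangle_+\le\kappa$. Taking $\pi$ to be $e^{d-1}$ times the indicator of the upper tail of $\langle u_i,Z\rangle$ of probability $e^{1-d}$ gives $\sqrt d\,\|u_i\|\le C\kappa$.

Let $u_i^\pm$ be the positive and negative parts of $u_i$. Then

$$
1\le\min_{x\in T_i}\langle u_i,x\rangle=\langle u_i^+,b_i\rangle-\langle u_i^-,(b_i)_+\rangle\le\langle u_i^+,b_i\rangle.
$$

Put $\alpha_i=\langle u_i^+,a\rangle>0$ and $w_i=au_i^+/\alpha_i\in\mathcal W$. The display says that $\alpha_i(\delta-\langle w_i,h+h'\rangle)\ge1$. Hence $\langle w_i,h+h'\rangle\le\delta$ and $1/\alpha_i\le\delta$.

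The map $u\mapsto u^+$ is a contraction fixing $0$. By symmetry and the Sudakov–Fernique inequality, applied to $\{0\}\cup\{u_i\}$, the set $W=\{w_i\}$ satisfies

$$
\omega(W)\le2\delta\,\mathbb E\max_i\langle u_i^+,Z\rangle_+\le2\delta\kappa.
$$

Also $\sqrt d\operatorname{rad}(W)\le\delta\sqrt d\max_i\|u_i\|\le C\delta\kappa$. This is (a).

**Step 2: A common point gives a prior.** Suppose now that $\lambda_ix_i=\mathbb E[Z\pi_i]$ for all $i$. Write $q_i=\mathbb E\pi_i$. For $A\subset\mathcal E$, write $\pi_A=\sum_{i\in A}\pi_i$ and $q_A=\mathbb E\pi_A$. The coordinate $0$ shows that $\lambda_i>0$ implies $q_i>0$.

Let $\mathcal E_1=\{i:\lambda_i>0,\ q_i\le\eta\lambda_i\}$. The remaining indices have total $\lambda$-mass at most $1/\eta=\kappa/2$. By (7),

$$
\tfrac\kappa2\sqrt{d/N}\le\mathbb E[Z_0\pi_{\mathcal E_1}]\le\sqrt{2d\,q_{\mathcal E_1}},
$$

so $q_{\mathcal E_1}\ge3/N$. Applying (7) to each of the $m+1\le N$ coordinates,

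$$
\sum_{i\in\mathcal E_1}q_i\|x_i\|_1\le\eta N\sqrt{2d}\le N\sqrt d.
$$

Hence $\Omega=\{i\in\mathcal E_1:\|x_i\|_1\le N^2\sqrt d\}$ has $q_\Omega\ge2/N$.

For nonempty $A\subset\Omega$, a bar with subscript $A$ denotes the average with weights $q_i/q_A$. We have $q_A\bar x_A=\sum_{i\in A}(q_i/\lambda_i)\mathbb E[Z\pi_i]$. Together with (7), this gives

$$
q_A|\langle v,\bar x_A\rangle|\le\eta\,\mathbb E[\pi_A|\langle v,Z\rangle|],\qquad
\|\bar x_A\|^2\le2\eta^2\{d+\log(1/q_A)\}. \tag{8}
$$

**Step 3: A nonnegative representation.** Fix $i=(h,h')\in\Omega$ and drop the index. Put $s=a(\delta-h)_+$ and $s'=s\wedge ah'$. Then $s-s'=b_+$, and $s$, $s'$ and $b_+$ all have squared norm at most $Q$. Furthermore,

$$
0\le b_+-x\le b_+-b=a(h-\delta)_++(ah'-s').
$$

So we can write $b_+-x=y+y'$ with $0\le y\le a(h-\delta)_+$ and $0\le y'\le ah'-s'$. Define

$$
\mu=\delta a-s+y,\qquad\mu'=\delta a-s'-y'.
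$$

Then $0\le\mu\le ah$ and $0\le\delta a-\mu'\le ah'$. Thus $\mu\in\mathcal M$ and $\mu'\in\mathcal M'$. Moreover, $\mu'-\mu=x$.

Let $V=\sqrt2\,(s,y,s',y',\sqrt Q)$. This is a nonnegative vector of dimension $p\le5N$, with entries at most $B=2\sqrt2N^2\sqrt Q$. By nonnegativity,

$$
\|\bar y_A\|^2+\|\bar y_A'\|^2\le\|\bar y_A+\bar y_A'\|^2\le2Q+2\|\bar x_A\|^2.
$$

With (8) and $16\eta^2\le\beta$, we obtain for every nonempty $A\subset\Omega$

$$
2Q\le\|\bar V_A\|^2\le10Q+\tfrac\beta2\{d+\log(1/q_A)\}. \tag{9}
$$

**Step 4: The partition.** Start with $R=\Omega$. While $q_R\ge1/N$, choose a nonempty $A\subset R$ that maximizes

$$
\|\bar V_A\|^2+\beta\log q_A,
$$

and remove it from $R$. The chosen cells have total mass at least $1/N$.

Comparing $A$ with $R$ gives $\beta\log(1/q_A)\le\|\bar V_A\|^2+\beta\log N$. Substituting this in (9),

$$
\|\bar V_A\|^2\le20Q+\beta d+\beta\log N\le21Q,\qquad\beta\log(1/q_A)\le22Q.
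$$

This proves (b2). It also places $\bar\mu_A$ and $\bar\mu_A'$ within $\|\bar V_A\|\le\sqrt{21Q}$ of $\delta a$. Property (b1) is the first part of (8).

Comparing $A$ with a nonempty subset $A'$ gives

$$
\|\bar V_{A'}\|^2\le\|\bar V_A\|^2+\beta\log(q_A/q_{A'}).
$$

Also $\log(B\sqrt p/\|\bar V_A\|)\le\log(2\sqrt5N^{5/2})\le3L$. Lemma 8 with $\ell=3L$ therefore shows that $\{V_i:i\in A\}$ $\epsilon$-imitates $\bar V_A$, with $\epsilon=63\beta LQ$.

Finally, write $v^{(1)},\dots,v^{(4)}$ for the first four blocks of $v\in\mathbb R^p$. The maps

$$
v\mapsto\delta a+\frac{v^{(2)}-v^{(1)}}{\sqrt2},\qquad v\mapsto\delta a-\frac{v^{(3)}+v^{(4)}}{\sqrt2}
$$

send $N(V_i,I)$ to $N(\mu_i,I)$ and $N(\mu_i',I)$, respectively. They send $N(\bar V_A,I)$ to $N(\bar\mu_A,I)$ and $N(\bar\mu_A',I)$. Data processing for $\chi^2$ gives (b3). ∎

### A.5 Supporting lemmas

**Lemma 8 (Imitation).** Let $V$ be a random vector in $[0,B]^p$ on a finite probability space, with mean $\bar V\ne0$. Suppose that, for some $\beta>0$ and every event $A$ of positive probability,

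$$
\|\mathbb E[V\mid A]\|^2\le\|\bar V\|^2+\beta\log\{1/\mathbb P(A)\}.
$$

Let $\ell>0$ satisfy $\ell\ge\log(B\sqrt p/\|\bar V\|)$ and $\beta\ell\le1/2$. Then the range of $V$ $\epsilon$-imitates $\bar V$, with $\epsilon=\beta\ell\|\bar V\|^2$.

*Proof.* Let $0\le\phi\le1$ be a random variable with $\mathbb E\phi>0$, and write $\phi=\int_0^1\mathbf 1\{\phi>t\}\,dt$. Convexity of $\|\cdot\|^2$ and concavity of $q\mapsto q\log(1/q)$ give

$$
\|\mathbb E[\phi V]\|^2\le(\mathbb E\phi)^2\{\|\bar V\|^2+\beta\log(1/\mathbb E\phi)\}. \tag{10}
$$

Let $V'$ be an independent copy of $V$, and put $M_j=\mathbb E\langle V,V'\rangle^j$. For $\alpha\in\{1,\dots,p\}^j$, put $V_\alpha=V_{\alpha_1}\cdots V_{\alpha_j}$. Then

$$
M_j=\sum_\alpha(\mathbb EV_\alpha)^2,\qquad M_{j+1}=\sum_\alpha\|\mathbb E[V_\alpha V]\|^2.
$$

Terms with $\mathbb EV_\alpha=0$ vanish in both sums. Apply (10) to $\phi=V_\alpha/B^j$, and set $\varpi_\alpha=(\mathbb EV_\alpha)^2/M_j$. This gives

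$$
\frac{M_{j+1}}{M_j}\le\|\bar V\|^2+\frac\beta2\sum_\alpha\varpi_\alpha\log\frac{B^{2j}}{\varpi_\alpha M_j}
\le\|\bar V\|^2+\frac\beta2\log\frac{p^jB^{2j}}{M_j}\le\|\bar V\|^2+j\beta\ell.
$$

We used that $\varpi$ has entropy at most $j\log p$, and that $M_j\ge M_1^j=\|\bar V\|^{2j}$ because $\langle V,V'\rangle\ge0$. With $\zeta=\beta\ell\le1/2$, the binomial series gives

$$
\mathbb Ee^{\langle V,V'\rangle}\le\sum_{j\ge0}\frac1{j!}\prod_{i=0}^{j-1}(\|\bar V\|^2+i\zeta)=(1-\zeta)^{-\|\bar V\|^2/\zeta}\le e^{(1+\zeta)\|\bar V\|^2}.
$$

Tilt the law of $V$ by $e^{\langle\bar V,V-\bar V\rangle}$ to obtain a prior $\nu$. Its normalizing constant $z$ is at least $1$, by Jensen's inequality. For $P=\int N(V,I)\,d\nu$,

$$
1+\chi^2(P\,\|\,N(\bar V,I))=\mathbb E_{\nu\otimes\nu}e^{\langle V-\bar V,V'-\bar V\rangle}=z^{-2}\,\mathbb Ee^{\langle V,V'\rangle-\|\bar V\|^2}\le e^{\zeta\|\bar V\|^2}.\qquad∎
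$$

**Lemma 9 (Gradients of a power function).** Let $F(\mu)=\mathbb Ef(\mu+G)$, where $0\le f\le1$ and $G$ is standard Gaussian. Let $\mathcal D$ be a ball of radius $R$. If $0\le\pi\le1$ is a function of $Z$ with $q=\mathbb E\pi>0$, then

$$
\mathbb E\Big[\pi\sup_{\mu\in\mathcal D}|\langle\nabla F(\mu),Z\rangle|\Big]\le q\sqrt{2\{R^2+\log(2/q)\}}.
$$

*Proof.* Put $F_0(x)=\mathbb Ef(x+G/\sqrt2)$. Its gradient $\sqrt2\,\mathbb E[f(x+G/\sqrt2)G]$ has norm at most $1$. With $\nu_\mu=N(\mu,I/2)$, we have $\nabla F(\mu)=\int\nabla F_0\,d\nu_\mu$.

Let $o$ be the center of $\mathcal D$. Then $\mathrm{KL}(\nu_\mu\|\nu_o)\le R^2$ for $\mu\in\mathcal D$. For $t>0$, the Donsker–Varadhan inequality gives

$$
t\sup_{\mu\in\mathcal D}|\langle\nabla F(\mu),Z\rangle|\le R^2+\log\Psi,\qquad\Psi=\int e^{t|\langle\nabla F_0(x),Z\rangle|}\,d\nu_o(x).
$$

Since $\mathbb E\Psi\le2e^{t^2/2}$, Jensen's inequality gives $\mathbb E[\pi\log\Psi]/q\le\log(2/q)+t^2/2$. Optimize over $t$. ∎

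**Lemma 10 (A short list).** Assume Gaussian errors, and let $U\subset\mathcal W$ be finite and nonempty with $\omega_d(U)\le b$. From two independent copies of the data one can compute $m+1$ points with the following property. Whenever

$$
\min_{w\in U}\sum_kw_k\|\theta_k^\star-\theta_0^\star\|\le b,
$$

one of the points is within $Cb\sqrt L$ of $\theta_0^\star$ with probability at least $1/2$.

*Proof.* With probability at least $3/4$, the target estimator in the first copy is within $2\sqrt d\,\sigma_0$ of $\theta_0^\star$. After recentering, we may therefore assume that $\theta_0^\star$ lies in a known ball of this radius. Since $b\ge\sqrt d\operatorname{rad}(U)\ge\tau\sqrt{d/N}$, the ball has a $b$-net $\mathcal N$ with $\log|\mathcal N|\le2dL$.

By Markov's inequality, it suffices to find a rule with values $(z_0,\dots,z_m)\in\mathcal N^{m+1}$ such that

$$
\mathbb E\min_k\|z_k-\theta_0^\star\|\le13b\sqrt L. \tag{11}
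$$

The action space is finite. Randomized rules thus form a weak-* compact convex set, on which each risk is affine and continuous. By the minimax theorem, it is enough to prove (11) for the Bayes risk under an arbitrary finitely supported prior on the admissible parameters.

Fix such a prior. Using independent Brownian bridges, extend the second copy to paths $Y_k(t)=t\theta_k^\star+\sigma_kB_k(t)$ on $[0,1]$. Let $\bar\theta_k(t)$ be the posterior mean of $\theta_k^\star$ given all paths up to time $t$. By the innovations theorem (Liptser and Shiryaev, 2001, Chapter 7), the processes

$$
\bar B_k(t)=\sigma_k^{-1}\Big\{Y_k(t)-\int_0^t\bar\theta_k(s)\,ds\Big\}
$$

form a standard Brownian motion in the observation filtration.

For $z\in\mathcal N$, let $v_k(z,t)$ be the unit vector along $z-\bar\theta_k(t)$, or a fixed unit vector if this difference vanishes. Put

$$
\xi_k(z)=\int_0^1\langle v_k(z,t),dB_k(t)\rangle,\qquad\bar\xi_k(z)=\int_0^1\langle v_k(z,t),d\bar B_k(t)\rangle.
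$$

For fixed $z$, Lévy's characterization shows that each of $\xi(z)$ and $\bar\xi(z)$ is standard Gaussian in $\mathbb R^{m+1}$. Gaussian concentration gives, for either of them,

$$
\mathbb E\max_{z\in\mathcal N,\,w\in U}\Big|\sum_kw_k\sigma_k\xi_k(z)\Big|\le\omega(U)+\operatorname{rad}(U)\sqrt{2\log|\mathcal N|}\le2b\sqrt L.
$$

On the other hand, almost surely, for all $z\in\mathcal N$,

$$
\sigma_k\{\bar\xi_k(z)-\xi_k(z)\}=\int_0^1\langle v_k(z,t),\theta_k^\star-\bar\theta_k(t)\rangle\,dt\ge\int_0^1\|z-\bar\theta_k(t)\|\,dt-\|\theta_k^\star-z\|.
$$

Take $z=z^\circ$, the net point nearest $\theta_0^\star$, and average over $k$ with the weight $w$ from the hypothesis. Since $\sum_kw_k\|\theta_k^\star-z^\circ\|\le2b$, we obtain

$$
\mathbb E\int_0^1\min_k\|z^\circ-\bar\theta_k(t)\|\,dt\le2b+4b\sqrt L\le6b\sqrt L.
$$

Draw $t$ uniformly from $[0,1]$, and let $z_k$ be the net point nearest $\bar\theta_k(t)$. Rounding at most doubles the distance to $z^\circ$, and $\|z^\circ-\theta_0^\star\|\le b$. This proves (11). ∎

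## Appendix B. Supplementary material for Section 4

We bound widths from below as follows. The width $\omega(W)$ is unchanged if $Z$ is conditioned on $Z_0>0$, so we impose this conditioning. Let $g$ be a finitely valued random nonnegative vector with $g_0=0$, which may depend on $Z$. If each value of $g$ is assigned a weight $w(g)\in W$, then

$$
\omega(W)+\max_g\langle w(g),g\rangle\ge\mathbb E\min_k\big\{\sigma_k\mathbb E[Z_k\mid g]+g_k\big\}. \tag{12}
$$

In our applications $g$ is independent of $Z_0$, so the term $k=0$ equals $\sigma_0\sqrt{2/\pi}$.

### B.1 Proof of Corollary 4

Let $h,h'$ have scalar oracle rates at most $r^2$. Then $I=\{k:h_k\vee h_k'\le\sqrt\varrho\,r\}$ satisfies $\tau^2/N_I\le\varrho r^2$. Pooling $I$ in proportion to sample size gives a weight with $\langle w,h+h'\rangle\le2\sqrt\varrho\,r$. There are at most $|\mathcal A|^2$ such sets, so the Gaussian maximal inequality gives $\Gamma\le C\varrho\log(2|\mathcal A|)$.

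Similarly, pooling $\{k:h_k\le r\}$ gives $\Lambda_d\le C\{1+\log(2|\mathcal A|)/d\}$. Theorem 3 now yields the upper bound.

For the lower bound, fix $h,h'$. Put $\delta^2=\mathfrak R_1(h\vee h')/2$ and $S=\{k:h_k\vee h_k'<\delta\}$, so that $N_S\delta^2\le\tau^2$. On $S$, set all parameters to $0$ under one law and to $\delta$ under another. Off $S$, under both laws, use $\delta$ if $h_k\ge\delta$ and $0$ otherwise.

These Gaussian laws lie in $\mathcal P(h)$ and $\mathcal P(h')$, respectively, and their Kullback–Leibler divergence is at most $1/2$. Le Cam's two-point bound gives $\mathfrak C_1^{\mathrm G}\ge c\varrho$, and (3) completes the proof. ∎

### B.2 Proof of Corollary 5

Let $M_i=\prod_{j\le i}l_j$ and $\epsilon_i=\prod_{j\le i}b_j/l_j$, with $\epsilon_0=1$. Then $u=\min_{i\ge1}\epsilon_i^2M_i$.

**Upper bounds.** Take $i$ attaining this minimum. Given two patterns, discard every leaf below a level-$i$ node marked in either one, and average the remaining leaves. At least $m/2$ leaves remain, and the bias is zero. The discarded noise is a sum over at most $2\epsilon_iM_i$ nodes, each contributing a Gaussian of variance $\sigma^2m/M_i$. The resulting set $W$ has $\operatorname{rad}(W)\le\sigma\sqrt{2/m}$ and

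$$
\omega(W)\le\frac{2\sigma}m\Big\{\sqrt m+2\epsilon_iM_i\sqrt{2(m/M_i)\log(2m)}\Big\}\le\frac{C\sigma}{\sqrt m}\big(1+\sqrt{uL}\big).
$$

Since $\mathfrak R_d\ge d\sigma^2/(m+1)$, both upper bounds follow.

**Lower bounds.** Let $\bar Z_v$ be the average of $Z$ over the leaves below a node $v$. Consider the contrast vectors $(\bar Z_{v'}-\bar Z_v)_{v'\text{ child of }v}$. They are independent across internal nodes $v$, and independent of the average at the root.

Build a pattern from the root downward. At a marked node of level $i-1$, with probability $\alpha_i$ mark the $b_i$ children with the smallest averages. Otherwise mark $b_i$ children uniformly at random. By symmetry, for a child $v'$ of a marked node $v$,

$$
\mathbb E[\bar Z_{v'}-\bar Z_v\mid\text{pattern}]=\alpha_ic_i\sqrt{M_i/m}\,\big(b_i/l_i-\mathbf 1\{v'\text{ marked}\}\big).
$$

Below an unmarked node this expectation is zero. Here $-c_i(1-b_i/l_i)$ is the expected average of the $b_i$ smallest among $l_i$ standard Gaussians. Comparison with the minima of $b_i$ disjoint pairs gives $c_i\ge1/\sqrt\pi>1/2$.

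Put $\Delta=\frac12\sqrt{u/m}$, and choose $\alpha_i\le1$ so that $\alpha_ic_i\sqrt{M_i/m}=\Delta/\epsilon_i$. The resulting configuration $h$ determines the pattern. Summing along the path to a leaf $k$, the terms telescope:

$$
\mathbb E[Z_k\mid h]=\Delta(1-h_k/\epsilon_p).
$$

Since $\sigma\Delta/\epsilon_p\le1/2$, the right side of (12) is at least $\sigma\Delta$, both for $g=h$ and for $g=2h$. Also $\mathfrak R_d(h)\le4d\sigma^2/(3m)$. Hence $\Lambda_d\ge cu/d$ and $\Gamma\ge cu$. The statements about adaptation follow from Theorems 1 and 3. ∎

### B.3 Proof of Proposition 6

**(a)** The target estimator gives $\mathfrak C_1^\star\le N/n_0$, and always $\Gamma\le N/n_0$. The configurations $(0,1)$ and $(1,0)$ have scalar oracle rates at most $\tau^2/n$, while their maximum has rate $\sigma_0^2$. Thus $\varrho\asymp n/n_0$. A weight for this pair has either $w_0\ge1/2$ or bias at least $1/2\ge\sigma_0/2$, so $\Gamma\ge cn/n_0$. Corollary 4 gives the remaining claims.

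**(b)** Let $h$ put bias $\sigma$ on the member with the smaller $Z_k$ in each pair of the first group. Let $h'$ do the same in the second group. For $g=h+h'$, the conditional mean of $Z_k$ is $-1/\sqrt\pi$ on biased sources and $1/\sqrt\pi$ on the others. The right side of (12) is therefore at least $0.4\sigma$. The scalar oracle rates are of order $\sigma^2/m$, so $\Gamma\ge cm$. Also $\Gamma\le m+1$.

Now let $d=1$. In each group, let $X_{j1},X_{j2}$ be the observations in pair $j$, and let $\bar X$ be the group mean. Compute

$$
T=\bar X^2-\frac1l\sum_{j=1}^lX_{j1}X_{j2},
$$

and report the mean of the group with the smaller $T$. The statistic $T$ is translation invariant, so we may take $\theta_0^\star=0$.

Every pair contains an unbiased source. Hence the products are independent, with mean zero and second moment at most $2\sigma^4$. It follows that $\mathbb E|T-\bar X^2|\le\sigma^2\sqrt{2/l}$ in both groups. Comparing with the unbiased group, the risk is at most $\sigma^2/(2l)+2\sigma^2\sqrt{2/l}$.

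Thus $\mathfrak C_1^\star\le C\sqrt m$ and $\mathfrak D_d\le C\sqrt m/d$. The two group averages show that $\Lambda_d\le C$. Theorem 3 gives the last claim.

**(c)** In (b), remove the zero configuration and replace every zero source entry by $t=\sigma l^{-1/4}$. The scalar oracle rates are now of order $t^2$. The same application of (12) gives $\Gamma\ge c\sigma^2/t^2=c\sqrt l$.

With Gaussian errors, report the mean of the group with the smaller sample variance. Let $v$ be the empirical variance of the true parameters in a group. The sample variance equals $v+\sigma^2\{1-1/(2l)\}$, up to an error of mean absolute size at most $C\sigma^2/\sqrt l=Ct^2$. One group has $v\le t^2$, so the selected group has $\mathbb Ev\le Ct^2$.

In either group, at least half of the parameters are within $t$ of $\theta_0^\star$. The squared bias of the group mean is therefore at most $2t^2+4v$. The risk is at most $Ct^2$, and $\mathfrak C_1^{\mathrm G}\le C$. ∎
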